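\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the reconstruction theorem for genus $2$ Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, free of computer calculations, of Wennink's reconstruction theorem for genus~$2$ Gromov-Witten invariants with descendants.
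We arrange the leading terms of the recursions into a graded commutative algebra, and deduce the theorem from a Leibniz rule and one cubic identity in this algebra.
\end{abstract}

\section{Introduction}
Kontsevich's count of rational plane curves comes from a linear equivalence between two boundary points of $\Mb_{0,4}$.
In the same way, any tautological relation on $\Mb_{g,n}$ gives equations among the Gromov-Witten invariants of a smooth projective variety $X$.
A reconstruction theorem says that such equations can be solved, starting from invariants with few marked points.

Kontsevich and Manin \cite{KM1} showed that three points suffice in genus~$0$ if divisors generate $H^*(X)$.
Getzler \cite{Ge1} showed that, given the genus~$0$ theory, one point suffices in genus~$1$ if the primitive cohomology $P^i(X)$ vanishes for $i>2$.
In genus~$2$, Belorousski and Pandharipande \cite{BP} treated $\mathbb{P}^2$, and Liu \cite{Liu} treated targets with semisimple quantum cohomology.
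The genus~$2$ counterpart of Getzler's theorem is due to Wennink \cite{We}:

\begin{mainthm}
Suppose that $P^i(X)=0$ for all $i>2$.
Take as initial values the Gromov-Witten invariants of $X$ of genus $0$ and $1$, and those of genus~$2$ with at most two marked points.
Then every genus~$2$ invariant of $X$, with or without descendants, can be reconstructed recursively.
\end{mainthm}

The proof in \cite{We}, which is the only one we know of, starts from three relations on $\Mb_{2,4}$, $\Mb_{2,5}$ and $\Mb_{2,6}$, extracted by computer from Pixton's relations.
It solves two difference equations, performs a series of eliminations, and ends with a computer check that three linear systems depending on a parameter have full rank.

We keep the idea of working with leading terms, or \emph{symbols}, which was introduced in \cite{Ge1} and extended to descendants in \cite{We}.
The new point is to multiply symbols.
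We write a primary insertion $x$ as a variable $Dx$, and a descendant insertion as a coefficient in $H^*(X)$.
A relation on $\Mb_{2,4}$ then says that
\[B(x,y)=D(xy)-x\,Dy-y\,Dx\]
is a derivation in each argument, so that $D$ is a differential operator of order two.
A relation on $\Mb_{2,7}$ says that the sum of $B(x_i,x_j)B(x_k,x_l)B(x_r,x_s)$ over all ways to pair off six classes is zero.
The theorem follows from these two rules by the short Lemmas \ref{degree3} and~\ref{degree2}.

Both relations are consequences of known ones, due to Mumford \cite{Mu}, Getzler \cite{Ge2}, Faber \cite{Fa}, Belorousski-Pandharipande \cite{BP} and Tavakol \cite{Ta}.
We derive them by hand in Section~\ref{relations}.
No result of \cite{We} is used, and neither are Pixton's relations.

\section{Conventions}
Let $X$ be a smooth connected complex projective variety with an ample divisor class $\omega$.
Cohomology has rational coefficients, and $P^i(X)$ is the cokernel of $\omega\colon H^{i-2}(X)\to H^i(X)$.
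The \emph{degree} of an effective curve class $\beta$ is the nonnegative integer $\int_\beta\omega$.

If $X$ has no odd cohomology, put $A=H^*(X)$, $V=H^{\leq2}(X)$ and $\Lambda=\Q$.
Otherwise we remove signs by the usual device.
Let $\Lambda$ be the exterior algebra over $\Q$ on odd generators $\epsilon_1,\epsilon_2,\ldots$, and let $A$ and $V$ be the even parts of $H^*(X)\otimes\Lambda$ and $H^{\leq2}(X)\otimes\Lambda$.
Extended $\Lambda$-linearly, Gromov-Witten invariants with insertions from $A$ are symmetric and take values in $\Lambda$.
Statements about these values are read coefficient by coefficient.
An invariant with odd insertions $\gamma_i$ is recovered, up to sign, by inserting $\gamma_i\epsilon_i$.

In either case $A$ is a commutative $\Q$-algebra and $1,\omega\in V$.
If $P^i(X)=0$ for $i>2$, then
\begin{equation}\label{span}
A\text{ is spanned over $\Q$ by the elements }\omega^ka,\qquad k\geq0,\ a\in V.
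\end{equation}

\section{Gromov-Witten theory}
We collect the standard facts that we need; see \cite{Be,Ge2,KM2}.
For $x_1,\ldots,x_n\in A$ we write
\[\gw{\tau_{k_1}(x_1),\ldots,\tau_{k_n}(x_n)}_{g,\beta}
=\int_{[\Mb_{g,n}(X,\beta)]^{\mathrm{vir}}}\prod_i\tilde\psi_i^{k_i}\ev_i^*x_i,\]
where the $\tilde\psi_i$ are the cotangent line classes on the space of stable maps.
We shorten $\tau_0(x)$ to $x$.
An invariant is \emph{primary} if all $k_i$ are zero.
Omitted subscripts mean genus~$2$ and class $\beta$.

Integration along the fibres of the map forgetting a point gives the string and divisor equations, which we state together for $a\in V$, and the dilaton equation:
\begin{align}
\gw{\tau_{k_1}(x_1),\ldots,\tau_{k_n}(x_n),a}
&=\Bigl(\int_\beta a\Bigr)\gw{\tau_{k_1}(x_1),\ldots,\tau_{k_n}(x_n)}\notag\\
&\qquad+\sum_{i:\,k_i>0}\gw{\ldots,\tau_{k_i-1}(x_ia),\ldots},\label{divisor}\\
\gw{\tau_1(1),x_1,\ldots,x_n}&=(n+2)\gw{x_1,\ldots,x_n}.\label{dilaton}
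\end{align}

\subsection{The tautological ring}
By a \emph{decorated stratum class} on $\Mb_{g,n}$ we mean the pushforward of a monomial in $\psi$-classes along the gluing map of a stable graph.
These classes are tautological, and we will not need $\kappa$-classes.
Their span is closed under products, and under pullback along forgetful and gluing maps \cite[Appendix A]{GP}.

For a set $I$ of at least two markings, let $\delta_I$ be the boundary divisor of $\Mb_{2,n}$ where exactly the points of $I$ lie on a rational tail.
Let $e_i$ be the pullback of $\frac12\psi_i$ from $\Mb_{2,\{i\}}$, and let $\Delta_{ij}$ be the pullback of $\delta_{\{i,j\}}$ from $\Mb_{2,\{i,j\}}$.
The usual pullback formulas for divisors give
\begin{equation}\label{divisors}
2e_i=\psi_i-\sum_{I\ni i}\delta_I,\qquad \Delta_{ij}=\sum_{I\ni i,j}\delta_I.
\end{equation}

\subsection{Tautological relations}
A \emph{tautological relation} is a linear relation in cohomology among decorated stratum classes.
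Mumford \cite{Mu} and Getzler \cite{Ge2} expressed $\psi_1^2$ on $\Mb_{2,1}$ and $\psi_1\psi_2$ on $\Mb_{2,2}$ by decorated stratum classes with at least one edge.
Pulling back these expressions and multiplying by $\psi$-classes gives the following.

\begin{proposition}[Mumford, Getzler]\label{trr}
On $\Mb_{2,n}$, a monomial of degree $k\geq2$ in the $\psi$-classes is a linear combination of decorated stratum classes whose decorations have degree less than $k$.
\end{proposition}

We need two more relations.
Number the markings of $\Mb_{2,n+1}$ by $0,\ldots,n$.
Put $d_{ij}=\Delta_{ij}-\Delta_{0i}-\Delta_{0j}$ and
\begin{align*}
L_4&=e_0\,(\Delta_{12}d_{13}-\Delta_{01}d_{23}-\Delta_{02}d_{13})&&(n\geq3),\\
L_7&=e_0\sum_{ij|kl|rs}d_{ij}d_{kl}d_{rs}&&(n\geq6).
\end{align*}
Here and below, $ij|kl|rs$ runs over the $15$ partitions of $\{1,\ldots,6\}$ into pairs.

\begin{proposition}\label{tworelations}
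The classes $L_4$ and $L_7$ are linear combinations of classes of strata whose graphs have no vertex of genus~$2$.
\end{proposition}
The proof is in Section~\ref{relations} and does not depend on the sections in between.

\subsection{The Splitting Lemma}
Let $F\colon\Mb_{g,n}(X,\beta)\to\Mb_{g,n}$ be the stabilization map.
For a class $S$ on $\Mb_{g,n}$ put
\[\gw{S;x_1,\ldots,x_n}_{g,\beta}=\int_{[\Mb_{g,n}(X,\beta)]^{\mathrm{vir}}}F^*S\cdot\prod_i\ev_i^*x_i.\]
Let $\sum_\mu T_\mu\otimes T^\mu$ be the class of the diagonal of $X$.

\begin{lemma}[Splitting Lemma, see \cite{Be,KM2}]\label{splitting}\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $\xi$ glues two curves of genera $g_1$ and $g_2$, carrying the insertions $\mathbf{x}'$ and $\mathbf{x}''$, then
\[\gw{\xi_*(S'\otimes S'');\mathbf{x}',\mathbf{x}''}_{g_1+g_2,\beta}
=\sum_{\beta_1+\beta_2=\beta}\sum_\mu
\gw{S';\mathbf{x}',T_\mu}_{g_1,\beta_1}\gw{S'';T^\mu,\mathbf{x}''}_{g_2,\beta_2}.\]
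If $\xi$ glues a curve to itself, then $\gw{\xi_*S;\mathbf{x}}_{g,\beta}=\sum_\mu\gw{S;\mathbf{x},T_\mu,T^\mu}_{g-1,\beta}$.
\item $\gw{S;x_1,\ldots,x_n}_{0,0}=\int_{\Mb_{0,n}}S\cdot\int_Xx_1\cdots x_n$.
\item The difference
\[\gw{\psi_1^{k_1}\cdots\psi_n^{k_n};x_1,\ldots,x_n}_{g,\beta}-\gw{\tau_{k_1}(x_1),\ldots,\tau_{k_n}(x_n)}_{g,\beta}\]
is a universal polynomial in genus~$0$ invariants and genus~$g$ invariants of degree less than that of $\beta$.
\end{enumerate}
\end{lemma}

For a decorated stratum class $S$, these rules expand $\gw{S;x_1,\ldots,x_n}_{g,\beta}$ as a polynomial in Gromov-Witten invariants.
So each tautological relation gives equations among invariants.

\section{Reconstruction using symbols}
As in \cite{We}, to \emph{reconstruct} an invariant is to compute it recursively from the initial values, using only the equations given by tautological relations and the string, divisor and dilaton equations.

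Fix an effective class $\beta$, possibly zero.
We write $u\sim v$ if these equations express $u-v$ through invariants of genus at most~$1$ and genus~$2$ invariants of degree less than that of $\beta$.
For example, Proposition~\ref{tworelations} and the Splitting Lemma give
\begin{equation}\label{Lzero}
\gw{L_4;x_0,\ldots,x_n}\sim0,\qquad\gw{L_7;x_0,\ldots,x_n}\sim0.
\end{equation}
Our aim in this section is to rewrite \eqref{Lzero} in terms of a commutative algebra.

\begin{definition}
Let $G=A\otimes_\Q\Sym_\Q(A)$.
We regard $G$ as the commutative $A$-algebra generated by symbols $Dx$ that are $\Q$-linear in $x\in A$.
Its graded piece $G_n$ is spanned by the monomials $x_0\,Dx_1\cdots Dx_n$.
Define a $\Q$-linear map $\eta\colon G\to\Lambda$ by
\begin{equation}\label{eta}
2\,\eta(x_0\,Dx_1\cdots Dx_n)=\gw{\tau_1(x_0),x_1,\ldots,x_n}-\sum_{i=1}^n\gw{x_1,\ldots,x_0x_i,\ldots,x_n}.
\end{equation}
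\end{definition}

Equations \eqref{dilaton} and \eqref{divisor} give, respectively,
\begin{align}
\eta(Dx_1\cdots Dx_n)&=\gw{x_1,\ldots,x_n},\label{etaprimary}\\
\eta(t\,Da)&=\eta\Bigl(t\int_\beta a\Bigr)\qquad(t\in G,\ a\in V).\label{etadivisor}
\end{align}
In \eqref{etadivisor}, the extra term that \eqref{divisor} produces from $\tau_1(x_0)$ cancels the term of the sum in \eqref{eta} in which $x_0$ multiplies $a$.

For a set $I$ of markings write $x_I=\prod_{i\in I}x_i$.

\begin{lemma}\label{forest}
Let $\Phi$ be a forest on the vertex set $\{0,\ldots,n\}$, with connected components $I_0,\ldots,I_m$, where $0\in I_0$.
Let $\Delta_\Phi$ be the product of the $\Delta_{ij}$ over the edges of $\Phi$.
Then
\[\gw{e_0\Delta_\Phi;x_0,\ldots,x_n}\sim\eta(x_{I_0}\,Dx_{I_1}\cdots Dx_{I_m}).\]
\end{lemma}
\begin{proof}
Let $\pi_j$ forget the marking $j$, let $j\in I$, and let $S$ be a combination of decorated stratum classes.
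We claim that
\begin{equation}\label{tail}
\gw{\delta_I\cdot\pi_j^*S;x_0,\ldots,x_n}\sim
\begin{cases}
\gw{S;\ldots,x_ix_j,\ldots}&\text{if }I=\{i,j\},\\
0&\text{if }|I|\geq3,
\end{cases}
\end{equation}
where in the first case $x_j$ is deleted and $x_i$ is replaced by $x_ix_j$.

Let $\xi$ be the gluing map of $\delta_I$ and write $\xi^*\pi_j^*S=\sum S'\otimes S''$, with $S''$ on the genus~$0$ factor.
In Lemma~\ref{splitting}~i), the terms with positive degree on that factor are $\sim0$.
By ii), the other terms add up to
\[\sum\gw{S';x_I,(x_k)_{k\notin I}}\int_{\Mb_{0,|I|+1}}S''.\]
If $I=\{i,j\}$, then $\pi_j\circ\xi$ is the identity, which gives the first case.
If $|I|\geq3$, then $\pi_j\circ\xi$ factors through the map forgetting $j$ on the genus~$0$ factor.
So we may take each $S''$ to be pulled back from $\Mb_{0,|I|}$, and its integral is zero.
This proves \eqref{tail}.

Now use induction on the number of edges.
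If there are none, expand $e_0$ by \eqref{divisors}.
Lemma~\ref{splitting}~iii) and \eqref{tail} with $S=1$ turn $\gw{2e_0;x_0,\ldots,x_n}$ into the right-hand side of \eqref{eta}.
Otherwise $\Phi$ has a leaf $j\neq0$, joined to some vertex $i$, and $e_0\Delta_\Phi=\Delta_{ij}\cdot\pi_j^*(e_0\Delta_{\Phi\setminus j})$.
By \eqref{divisors} and \eqref{tail} we may delete $j$ and replace $x_i$ by $x_ix_j$.
This leaves the products $x_{I_0},\ldots,x_{I_m}$ unchanged.
\end{proof}

\begin{definition}
Put $B(x,y)=D(xy)-x\,Dy-y\,Dx\in G_1$.
Let $J\subset G$ be the homogeneous ideal generated by the elements
\begin{gather}
Da,\tag{R1}\label{R1}\\
B(x_1x_2,x_3)-x_1B(x_2,x_3)-x_2B(x_1,x_3),\tag{R2}\label{R2}\\
\sum_{ij|kl|rs}B(x_i,x_j)B(x_k,x_l)B(x_r,x_s),\tag{R3}\label{R3}
\end{gather}
for $a\in V$ and $x_1,\ldots,x_6\in A$.
We call $Q=G/J$ the \emph{algebra of symbols}.
\end{definition}

\begin{lemma}\label{lowering}
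If $n\geq1$ and $t\in J_n$, then $\eta(t)\sim\eta(t')$ for some $t'\in G_{n-1}$.
\end{lemma}
\begin{proof}
We may assume that $t$ is a generator times a monomial $x_0\,Dy_1\cdots Dy_m$.
For \eqref{R1} the claim is \eqref{etadivisor}.

For \eqref{R2} and \eqref{R3} we use \eqref{Lzero}, with $y_1,\ldots,y_m$ inserted at the markings that do not occur in $L_4$ or $L_7$.
Every monomial of $L_4$ or $L_7$ has the form $e_0\Delta_\Phi$ for a forest $\Phi$.
Indeed, for $L_4$ there are two distinct edges, and for $L_7$ the edges form a star centred at $0$ together with isolated edges.
So Lemma~\ref{forest} applies.
If $i$ and $j$ occur in no other factor, it turns the three terms of $d_{ij}$ into the three terms of $B(x_i,x_j)$.
Likewise it turns $\Delta_{12}d_{13}$, $\Delta_{01}d_{23}$ and $\Delta_{02}d_{13}$ into $B(x_1x_2,x_3)$, $x_1B(x_2,x_3)$ and $x_2B(x_1,x_3)$.
Hence \eqref{Lzero} says that $\eta(t)\sim0$.
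\end{proof}

\section{Reconstruction for genus~$2$}

\begin{theorem}[Wennink]\label{main}
Suppose that $P^i(X)=0$ for all $i>2$.
Take as initial values the Gromov-Witten invariants of $X$ of genus $0$ and $1$, and those of genus~$2$ with at most two marked points.
Then every genus~$2$ invariant of $X$, with or without descendants, can be reconstructed recursively.
\end{theorem}
\begin{proof}
By induction, assume that all genus~$2$ invariants of degree less than that of $\beta$ have been reconstructed.
By Proposition~\ref{trr} and the Splitting Lemma, an invariant of class $\beta$ with $\sum k_i\geq2$ is equivalent under $\sim$ to a combination of invariants with smaller $\sum k_i$.
By \eqref{eta} and \eqref{etaprimary}, those with $\sum k_i\leq1$ are values of $\eta$.
So it suffices to reconstruct $\eta(t)$ for $t\in G_n$, which we do by induction on $n$.

For $n\leq1$, formula \eqref{eta} involves only initial values.
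For $n\geq2$ we use Lemmas \ref{degree3} and \ref{degree2} below.
They show that $t-u\in J_n$, where $u=0$ if $n\geq3$, and $u$ is a $\Q$-linear combination of products $Dx\,Dy$ if $n=2$.
Now $\eta(Dx\,Dy)=\gw{x,y}$ is an initial value, and Lemma~\ref{lowering} reduces $\eta(t-u)$ to the case $n-1$.
\end{proof}

It remains to study $Q$ under the hypothesis \eqref{span}.
Put
\[\partial x=B(x,\omega)\in Q_1,\qquad\theta=\partial\omega.\]
Below, $a$ and $b$ are arbitrary elements of $V$.
The letters $p$ and $q$ stand for arbitrary polynomials over $\Q$ in one variable; they and their derivatives are evaluated at $\omega$.
By \eqref{R2} the map $\partial\colon A\to Q_1$ is a derivation, so $\partial1=0$ and
\begin{equation}\label{chain1}
\partial(pa)=p\,\partial a+p'a\,\theta.
\end{equation}
By \eqref{R1} we have $Da=0$ and $D(\omega x)=\omega\,Dx+\partial x$.
Induction on the degree of $p$ gives
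\begin{equation}\label{chain2}
D(pa)=p'\,\partial a+\tfrac12p''a\,\theta.
\end{equation}
By \eqref{span} and \eqref{chain2}, the products $\partial x_1\cdots\partial x_n$ with $x_i\in A$ generate $Q_n$ as an $A$-module.

\begin{lemma}\label{degree3}
$Q_n=0$ for $n\geq3$.
\end{lemma}
\begin{proof}
We show that $\theta^{3-m}Q_m=0$ for $m=0,1,2,3$ in turn.
Apply \eqref{R3} to $x_1,\ldots,x_m$ and $6-m$ copies of $\omega$.
A partition in which $h\geq1$ of the pairs lie within $\{1,\ldots,m\}$ has $3-m+h$ pairs outside this set.
It therefore contributes an element of $\theta^{3-(m-h)}Q_{m-h}$, which is zero by induction.
Each remaining partition contributes $\theta^{3-m}\partial x_1\cdots\partial x_m$, and there is at least one such partition because $m\leq3$.
So this product vanishes, and $\theta^{3-m}Q_m=0$.

For $m=3$ we get $Q_3=0$.
The lemma follows since $Q_1$ generates $Q$ over $A$.
\end{proof}

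\begin{lemma}\label{degree2}
$Q_2$ is spanned over $\Q$ by the products $Dx\,Dy$ with $x,y\in A$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo the $\Q$-span of these products.
Every polynomial is a derivative, so by \eqref{chain2} the image of $D$ contains all elements $p\,\partial a+\frac12p'a\,\theta$.
Taking $a=1$ or $p=1$, we see that it contains all $q\theta$ and all $\partial b$.
Therefore
\begin{align}
pq\,\theta\,\partial a+\tfrac12p'q\,a\,\theta^2&\equiv0,\label{first}\\
p\,\partial a\,\partial b+\tfrac12p'a\,\theta\,\partial b&\equiv0.\label{second}
\end{align}
In \eqref{first}, the choice $p=1$ gives $q\,\theta\,\partial a\equiv0$ for all $q$, and then $p=\omega$ gives $qa\,\theta^2\equiv0$.
By \eqref{span} and \eqref{chain1} it follows that
\begin{equation}\label{third}
x\,\theta^2\equiv0\quad\text{and}\quad\theta\,\partial x\equiv0\qquad\text{for all }x\in A.
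\end{equation}
Expanding $\theta\,\partial(qab)$ now gives $q\,\theta\,(a\,\partial b+b\,\partial a)\equiv0$.
So if we add \eqref{second} to the same relation with $a$ and $b$ exchanged, we are left with $2p\,\partial a\,\partial b\equiv0$.
Thus each of the two terms of \eqref{second} is $\equiv0$:
\begin{equation}\label{fourth}
q\,\partial a\,\partial b\equiv0\quad\text{and}\quad qa\,\theta\,\partial b\equiv0.
\end{equation}
When $\partial(pa)\,\partial(qb)$ is expanded by \eqref{chain1}, all four terms are covered by \eqref{third} and \eqref{fourth}.
Hence $\partial x\,\partial y\equiv0$ for all $x,y\in A$.
Finally, the Leibniz rule gives
\[2x\,\partial y\,\partial z=\partial(xy)\,\partial z+\partial(xz)\,\partial y-\partial(yz)\,\partial x\equiv0,\]
and the elements $x\,\partial y\,\partial z$ span $Q_2$.
\end{proof}

\subsection{Tautological relations in genus 2}\label{relations}
We finish by proving Proposition~\ref{tworelations}.
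Let $\cC\to\M_2$ be the universal smooth curve and $K$ its relative canonical class.
On its fibre powers, write $e_i$ for the pullback of $K/2$ from the $i$-th factor, $\Delta_{ij}$ for the class of a diagonal, and
\[b_{ij}=\Delta_{ij}-e_i-e_j.\]
The following identities are known; see Tavakol \cite{Ta}, who also credits unpublished work of Faber and Pandharipande.
The second is a form of the relations of \cite{Fa} and \cite{BP}.
The explanation of the third by the vanishing of an exterior power is known as well; compare \cite{PTY}.

\begin{lemma}\label{interior}
In the cohomology of the fibre powers of $\cC$ we have
\[e_i\Delta_{ij}=e_ie_j,\qquad
\Delta_{12}b_{13}=e_1b_{23}+e_2b_{13},\qquad
\sum_{ij|kl|rs}b_{ij}b_{kl}b_{rs}=0.\]
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the hyperelliptic involution of the $i$-th factor.
For a basis $\alpha_1,\alpha_2$ of holomorphic differentials, the determinant $\alpha_1(z_i)\alpha_2(z_j)-\alpha_2(z_i)\alpha_1(z_j)$ vanishes exactly where $z_i$ and $z_j$ are equal or conjugate, with multiplicity one on both divisors.
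The first Chern class of the Hodge bundle is zero on $\M_2$ \cite{Mu}.
So $\Delta_{ij}+\sigma_i^*\Delta_{ij}=2e_i+2e_j$, that is,
\[\sigma_i^*b_{ij}=-b_{ij}.\]

On the diagonal, $\Delta_{ij}$ restricts to $-K$ and $\sigma_i^*\Delta_{ij}$ restricts to the Weierstrass divisor, which therefore has class $3K$.
So the fixed locus of $\sigma_i$ has class $6e_i$.
The anti-invariant class $b_{ij}$ restricts to zero on this locus, hence $e_ib_{ij}=0$.
Restricting this equation to the diagonal, where $b_{ij}$ becomes $-4e_i$, gives $e_i^2=0$.
Together these prove the first identity.

Clearly $\Delta_{12}b_{13}=\Delta_{12}b_{23}$.
Since $e_ib_{ij}=0$, this reads
\[\Delta_{12}b_{13}=b_{12}b_{13}+e_2b_{13}=b_{12}b_{23}+e_1b_{23}.\]
Comparing the $\sigma_1$-invariant parts of the last two expressions gives $b_{12}b_{13}=e_1b_{23}$, and with it the second identity.

The sum in the third identity is invariant under permutations of the six factors and anti-invariant under each $\sigma_i$.
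For a genus~$2$ curve $C$, the K\"unneth formula identifies the part of $H^*(C^6)$ with these symmetries with $\bigwedge^6H^1(C)$.
This is zero, as $\dim H^1(C)=4$.
By the Leray spectral sequence of $\cC^6\to\M_2$, the corresponding part of $H^*(\cC^6)$ is zero too.
\end{proof}

We pass to stable curves by a standard argument; compare \cite{AC,PT}.

\begin{proof}[Proof of Proposition~\ref{tworelations}]
It suffices to treat $L_4$ for $n=3$ and $L_7$ for $n=6$, since the statement is preserved by forgetful pullbacks.
Let $\M_{2,n+1}^{\mathrm{rt}}$ be the open locus of curves with a smooth component of genus~$2$.
Contracting the rational tails maps it to $\cC^{n+1}$, and $e_i$ and $\Delta_{ij}$ pull back to the classes of the same name.
On this locus, the first identity of Lemma~\ref{interior} lets us replace $\Delta_{0i}$ by $e_i$, and so $d_{ij}$ by $b_{ij}$, in any multiple of $e_0$.
By the other two identities, $L_4$ and $L_7$ vanish there.

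The complement of $\M_{2,n+1}^{\mathrm{rt}}$ is the union of the images of the gluing maps from $\Mb_{1,n+3}$ and from products $\Mb_{1,n_1}\times\Mb_{1,n_2}$.
These spaces are smooth and proper.
By Deligne \cite[Corollaire 8.2.8]{De}, a class that vanishes away from their images is a sum of pushforwards of classes on them.
As $L_4\in H^6$ and $L_7\in H^8$, the classes pushed forward have degree $4$ or $6$.
The groups $H^1$ and $H^3$ of $\Mb_{1,m}$ vanish \cite{AC}, so only K\"unneth components with even factors occur.
Finally, the even cohomology of $\Mb_{1,m}$ is spanned by classes of strata \cite{Pe}.
Hence $L_4$ and $L_7$ are combinations of strata all of whose vertices have genus at most~$1$.
\end{proof}

\begin{remark}
The coefficients in Proposition~\ref{tworelations} form a finite list of rational numbers that does not depend on $X$.
One needs them to run the recursion numerically, but their values play no role in the proof, and we have not computed them.
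\end{remark}

\end{document}
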